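\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\PP{{\bf P}}
\def\Pic{{\rm Pic}}
\def\Oa{{\cal O}}
\def\bp{\noindent{\bf Proof.}\hspace{2mm}}
\def\qe{\hfill$\Box$}

\begin{document}

\title{\bf Non-Moishezon Threefolds with\\ a Holomorphic Vector Field Having a Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}\hspace{2mm}
A compact K\"ahler manifold with a holomorphic $\C^*$-action whose fixed point set is finite and nonempty is rational. We show that without the K\"ahler condition this fails in every dimension at least three, even if the action has a source and a sink. We construct simply connected threefolds with such an action which have eight fixed points, no nonconstant meromorphic function and arbitrarily large $b_3$. We also construct a non-Moishezon example with the least possible number, four, of fixed points and with the Betti numbers of $\PP^3$.

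\noindent{\bf 2020 MR Subject Classification 32M05, 32J17, 57S15}}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. Let $v$ be a holomorphic vector field on $X$ which has finitely many zeros and generates an action of $\C^*$. Near a zero of $v$ the action has the form
$$t\cdot(z_1,\ldots,z_n)=(t^{w_1}z_1,\ldots,t^{w_n}z_n)
\eqno(1.1)$$
in suitable coordinates. The nonzero integers $w_i$ are called the weights. The zero is a {\bf source} if all its weights are positive and a {\bf sink} if all are negative. The orbits which issue from a source fill an open subset of $X$ isomorphic to $\C^n$, called its basin.

\bigskip
Suppose that $X$ is K\"ahler and that $v$ has a zero. Sommese proved in [S] that the action is then meromorphic. Carrell and Sommese ([CS]) and Fujiki ([F]) deduced that the decomposition of Bia\l ynicki-Birula ([BB]) holds for $X$. In particular there is a source, and $X$ is rational. Moreover $H^{p,q}(X)=0$ for $p\neq q$, by the theorem of Carrell and Lieberman ([CL]).

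For a general $X$ one still has the localization formulas of Bott ([Bot]) and Kosniowski ([Kos]). They show that the numbers of zeros with $i$ and with $n-i$ negative weights agree, and that $\chi(\Oa_X)$ is the number of sources. Assume that there is a source. The action preserves the integral of $|s|^{2/j}$ for $s\in H^0(X,jK_X)$, so it fixes $s$, and then $s=0$ by (1.1). When $n=2$ it follows that $X$ is rational, since a compact complex surface with $h^{0,1}=P_2=0$ is projective and rational (cf. [BHPV, Chapters IV, VI]). It is therefore natural to ask whether the existence of a source can replace the K\"ahler condition in every dimension, or at least forces $X$ to be Moishezon.

The closest examples that we know of are due to Honda ([H]). He found twistor spaces of $4\C\PP^2$ which carry a $\C^*$-action and are not Moishezon, and showed that this is caused by an orbit which is an elliptic curve. These spaces have Euler number $12$. On the other hand, actions with few fixed points tend to be rigid. Tolman ([T]) proved that a Hamiltonian circle action on a closed $6$-manifold with four fixed points has the weights of an action on $\PP^3$, on the quadric, or on one of the Fano threefolds $V_5$, $V_{22}$. In the last two cases (cf. [M]) the weights are
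$$(1,2,3),\quad(-1,1,b),\quad(1,-1,-b),\quad(-1,-2,-3),
\eqno(1.2)$$
with $b=4$ and $b=5$. The list of possible weights on almost complex manifolds, due to Ahara ([Ah]) and Jang ([J]), leaves room for other values of $b$.

\bigskip
The following two theorems answer the question above in the negative.

\bigskip
{\bf Theorem 1.1} {\it For every integer $r\geq1$ there is a simply connected compact complex threefold $X$ with a holomorphic $\C^*$-action which has exactly eight fixed points, with weights
$$\pm(1,1,1),\quad\pm(-1,1,1),\quad\pm(-1,1,1),\quad\pm(-1,1,7),
\eqno(1.3)$$
such that every meromorphic function on $X$ is constant, and
$$b_2(X)=r+2,\quad b_3(X)=2r-2.
\eqno(1.4)$$}

{\bf Theorem 1.2} {\it There is a simply connected compact complex threefold with the Betti numbers of $\PP^3$ and of algebraic dimension one, which carries a holomorphic $\C^*$-action with exactly four fixed points. The weights are given by (1.2) with $b=6$.}

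\bigskip
In Theorem 1.1 the basin of the source is a dense copy of $\C^3$ on which $v$ is the Euler field. By (1.4) and the Fr\"olicher inequality, the Hodge numbers $h^{p,q}$ with $p\neq q$ are unbounded, although the zeros and their weights stay the same. Taking products with $\PP^{n-3}$ gives non-Moishezon examples for all $n\geq3$.

The number four in Theorem 1.2 is minimal for a threefold with a source. Indeed, Bott's formula gives $\sum(w_1+w_2+w_3)/(w_1w_2w_3)=0$, and sources and sinks contribute positive terms. We do not know whether (1.2) occurs on a complex threefold for any $b\geq7$.

\bigskip
We regard a $\C^*$-action as a cobordism between its quotients, as in [W], and we glue $X$ from two halves, as McDuff does in [M] for $b=4,5$. In the algebraic case the quotient changes only at fixed points, by birational maps. Here it also changes at a compact orbit, by a transcendental surgery along an elliptic curve. This surgery is a version of Kodaira's logarithmic transformation ([Kod]) which needs no elliptic fibration. It uses Arnol'd's linearization theorem ([Ar]) on a blow-up of $\PP^2$ at nine points, an idea which we take from the gluing construction of Koike and Uehara ([KU]). The main point is to show that the surgery can be arranged to give a rational surface of the same kind with the opposite $\C^*$-bundle, so that the second half can be attached.

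\section{Marked rational surfaces and a surgery along an elliptic curve}

We prepare the construction in three steps. In {\bf a)} we describe the surfaces which occur as quotients and attach one half of a threefold to each of them. In {\bf b)} we define the surgery. In {\bf c)} we identify the surface that it produces.

\bigskip
\noindent{\bf a) Marked surfaces and their threefolds}

\bigskip
We treat two cases in parallel. Type I leads to Theorem 1.1 and type II to Theorem 1.2. Set
$$\begin{array}{lll}
\mbox{type I:}&J=\{3,4,5,6,7,8\},&\iota=0,\\
\mbox{type II:}&J=\{0,1,2,4,5,6,7,8\},&\iota=3.
\end{array}
\eqno(2.1)$$

{\bf Definition 2.1} {\it A marked surface is a smooth projective rational surface $S$, together with a smooth connected curve $E\in|-K_S|$ and an orthogonal basis $H,e_1,\ldots,e_9$ of $\Pic(S)$, subject to two conditions. First, $H^2=1$, $e_i^2=-1$ and $K_S=-3H+\sum e_i$. Second, if
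$$\alpha_0=H-e_1-e_2-e_3,\quad\alpha_i=e_i-e_{i+1}\quad(1\leq i\leq8),
\eqno(2.2)$$
then the compact irreducible curves in $S\setminus E$ are curves $C_j$ of class $\alpha_j$, one for each $j\in J$. We call $L=\alpha_\iota$ the line bundle of the marking.}

\bigskip
The $C_j$ are $(-2)$-curves and form chains. Let $N$ be the surface obtained by contracting them, and let $N^\circ=S\setminus\bigcup C_j$ be its smooth locus.

\bigskip
{\bf Lemma 2.2} {\it A marked surface is obtained from $\PP^2$ by nine successive blow-ups at points of a smooth cubic, whose strict transform is $E$. The $e_i$ are the total exceptional classes. The $(i+1)$-th point is infinitely near to the $i$-th exactly when $i\in J$.}

\bp Since $E^2=0$, the curve $E$ is nef. Let $C=cH-\sum m_ie_i$ be an irreducible curve with $C\cdot E=1$. Then $\sum m_i=3c-1$, and $\sum m_i^2\leq c^2+1$ by adjunction. The Cauchy--Schwarz inequality gives $c\geq-1$. If $c=-1$, then $\sum m_i=-4$ and $\sum m_i^2\leq2$, which is impossible. So $c\geq0$, and $c=0$ only if $C$ is one of the $e_l$.

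We have $(K_S-e_i)\cdot E<0$, so $e_i$ is effective by Riemann--Roch. As $e_i\cdot E=1$, we can write $e_i=C+nE+\sum_{j\in J}n_jC_j$, with $C$ as above and $n,n_j\geq0$. Intersecting with $H$, we get $C=e_l$ and
$$e_i-e_l=\sum_{j\in J,\ j\geq1}n_j\alpha_j.$$
If $i\notin J$ this forces $l=i$, so $e_i$ is a $(-1)$-curve. These curves and the $C_j$ with $j\geq1$ form disjoint chains with nine members in all, each chain ending in a $(-1)$-curve. Contracting them in turn, we reach a rational surface of Picard number one, that is, $\PP^2$. At each step the contracted curve meets the anticanonical curve once, so the latter stays smooth.\qe

\bigskip
It follows that $N$ is a weighted blow-up of a weighted projective plane $Q=\PP(a_1,a_2,a_3)$ at $m$ smooth points $o_i$, where
$$\begin{array}{llll}
\mbox{type I:}&Q=\PP(1,1,1),&m=3,&(b_1,b_2,b_3)=(1,1,7),\\
\mbox{type II:}&Q=\PP(1,2,3),&m=1,&b_1=6.
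\end{array}
\eqno(2.3)$$
The blow-up at $o_i$ has weights $(1,b_i)$ in coordinates $(\xi,\eta)$ in which the image of $E$ is $\{\eta=0\}$. Indeed, this weighted blow-up is the result of $b_i$ successive blow-ups along $\eta=0$, followed by the contraction of the first $b_i-1$ exceptional curves.

To identify $Q$ in type II, note that the first three blow-ups take place along the line whose strict transform is $C_0$, so they are toric. They add the rays $(1,1)$, $(2,1)$, $(3,1)$ to the fan of $\PP^2$. After the contraction of $C_0,C_1,C_2$ there remain the rays $(3,1)$, $(0,1)$, $(-1,-1)$. This is the fan of $\PP(1,2,3)$, and $e_3$ represents $\Oa_Q(1)$.

Let $F_i\subset N$ be the exceptional curve over $o_i$. In both types we have
$$F_i\cdot E=1,\quad L|_{N^\circ}=\Oa_Q(1)\otimes\Oa\Big(-\sum F_i\Big).
\eqno(2.4)$$

By a {\bf Seifert bundle} of a line bundle $G$ on $N^\circ$ we mean a complex threefold $P$ with a $\C^*$-action and an invariant holomorphic map to $N$, of the following form. Over $N^\circ$ it is the principal bundle whose functions of weight one are the sections of $G$. Near a singular point it is $(\C^*\times B)/\Gamma\to B/\Gamma$, where $B$ is a ball, and the finite cyclic group $\Gamma$ acts linearly on $B$, freely on $B\setminus0$, and by a faithful character on $\C^*$.

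Two Seifert bundles of $G$ are isomorphic. For the isomorphism over $N^\circ$ is given near a singular point by a nowhere zero function on $B\setminus0$, and this extends to a unit on $B$ by Hartogs' theorem. A {\bf norm} on $P$ is a continuous function $h>0$ with $h(t\cdot p)=|t|h(p)$. The ratio of two norms is bounded, since $N$ is compact.

\bigskip
{\bf Lemma 2.3} {\it For a marked surface there are a complex threefold $Y$ with a $\C^*$-action and a compact invariant curve $Z\subset Y$ with the following properties.

(i) $P=Y\setminus Z$ is a Seifert bundle of $L$.

(ii) Every norm on $P$, extended by zero, is continuous and proper on $Y$.

(iii) $Y$ is the disjoint union of an open set $\C^3$, with weights $(a_1,a_2,a_3)$, and of $m$ closed surfaces $D_i\cong\C^2$, where $D_i\cap P$ is the preimage of $F_i$. The fixed points are $0\in\C^3$ and one point on each $D_i$, with weights $(-1,1,b_i)$.}

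\bp Over a small coordinate ball $U_i$ about $o_i$, write the bundle $\C^3\setminus0\to Q$ as $\C^*\times U_i$, with coordinates $(t,\xi,\eta)$. Set
$$Y_i=\{(s,\xi',\eta')\in\C^3:(s\xi',s^{b_i}\eta')\in U_i\},$$
with weights $(-1,1,b_i)$. We obtain $Y$ by gluing each $Y_i$ to $\C^3$ along $\{s\neq0\}$ by
$$(s,\xi',\eta')=(t^{-1},t\xi,t^{b_i}\eta).
\eqno(2.5)$$
Let $D_i=\{s=0\}$. The inclusion $\C^3\subset\PP(a_1,a_2,a_3,1)$ extends continuously to $Y$, and each fibre of the extension lies in one chart. Hence $Y$ is Hausdorff.

Let $Z$ be the union of $0\in\C^3$ and the lines $\{\xi'=\eta'=0\}\subset Y_i$. The quotient of $Y_i\setminus Z$ is the weighted blow-up of $U_i$. On its chart $\xi'\neq0$ the functions of weight one are generated by $\xi'=t\xi$. Here $t$ generates $\Oa_Q(1)$ and $\xi$ defines $F_i$. With (2.4), this proves (i) and (iii).

Choose a norm $h$ on $P$ which equals $|\xi'|+|\eta'|^{1/b_i}$ over a smaller closed ball $U_i'$ about $o_i$. On $\C^3\setminus Z$ it is a weighted norm of $\C^3$, multiplied by a continuous function on $Q$ which vanishes exactly at the $o_i$. So $h$ extends continuously by zero. The part of $\{h\leq c\}$ which lies over $U_i'$ and has $|s|\leq1$ is compact in $Y_i$, and the rest is bounded in $\C^3$. This proves (ii) for $h$, and hence for every norm.\qe

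\bigskip
\noindent{\bf b) The surgery}

\bigskip
Fix $q\in\C$ with $0<|q|<1$, and embed $E=\C^*/q^\Z$ as a plane cubic. We identify $\Pic^0(E)$ with $\C^*/q^\Z$ as follows. A line bundle has class $\nu$ if its pull-back to $\C^*$ has a holomorphic frame which is multiplied by $\nu$ under $x\mapsto qx$. Set
$$\mu_0=e^{2\pi i\sqrt2},\quad
\lambda=e^{2\pi i\sqrt3}\ \mbox{ in type I},\quad
\lambda=\mu_0^{-6}\ \mbox{ in type II}.
\eqno(2.6)$$
In both types $|\lambda^n-1|\geq c/n$ for some $c>0$ and all $n\geq1$.

\bigskip
{\bf Lemma 2.4} {\it For each type there is a marked surface such that $K_S|_E$ has class $\lambda$ and $L|_E$ has class $\mu_0$.}

\bp In type I we blow up $p_1,p_2\in E$ once and $p_3\in E$ seven times along $E$. The restrictions of $K_S$, $L$, $\alpha_1$ to $E$ are
$$-3H+p_1+p_2+7p_3,\quad H-p_1-p_2-p_3,\quad p_1-p_2.$$
The matrix of coefficients of the $p_i$ is nonsingular. So we can choose the $p_i$ such that these three classes are $\lambda$, $\mu_0$, $e^{2\pi i\sqrt5}$. They are then independent over $\Z$. Since a nonzero multiple of each difference $p_i-p_j$, $i\neq j$, is a nontrivial combination of them, the $p_i$ are distinct.

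In type II we blow up a flex $o$ three times and a point $p$ six times along $E$, where $o-p$ has class $\mu_0$. Then $L|_E=o-p$ and $K_S|_E=-6(o-p)$, and the tangent at $o$ gives $C_0$.

The space $K_S^\perp\otimes\Q$ is spanned by the $\alpha_j$, $j\in J$, together with $K_S,L,\alpha_1$ in type I and with $L$ in type II. So in both types a class in $K_S^\perp$ which is trivial on $E$ is a rational combination of the $C_j$. As the $C_j$ are contractible, an irreducible curve in such a class is one of them. Thus $S\setminus E$ contains no other compact irreducible curve.\qe

\bigskip
We fix such a surface $S$. Arnol'd's theorem ([Ar]; see also [KU]) states the following. Suppose that an elliptic curve in a complex surface has a normal bundle of degree zero, whose $n$-th power has distance at least $cn^{-A}$ from the origin of $\Pic^0$, for some $c,A>0$ and all $n\geq1$. Then a neighborhood of the curve is biholomorphic to a neighborhood of the zero section of its normal bundle.

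This applies to $E$, whose conormal bundle is $K_S|_E$. After rescaling, we obtain a neighborhood of $E$ in $N^\circ$ of the form
$$\{(x,u)\in\C^*\times\C:|u|<2\}/\gamma,\quad\gamma(x,u)=(qx,\lambda u).
\eqno(2.7)$$
Let $V$ be the part where $|u|<1$. The monomials $x^iu^j$ have distinct eigenvalues under $\gamma$. Hence every holomorphic eigenfunction of $\gamma$ is a constant multiple of a monomial.

Let $G$ be a line bundle on $S$. A {\bf flat frame} of $G$ is a holomorphic frame of its pull-back to $\C^*\times\{|u|<2\}$ which $\gamma$ multiplies by a constant.

\bigskip
{\bf Lemma 2.5} {\it If $G\cdot E=0$, then $G$ has a flat frame. It is unique up to a factor $cx^i$, with $c\in\C^*$ and $i\in\Z$.}

\bp The covering space is Stein and its second integral cohomology vanishes, so the pull-back has a frame. The map $\gamma$ multiplies this frame by a unit, whose winding number in $x$ is $\pm G\cdot E=0$. Write the unit as $\exp\sum\psi_{ij}x^iu^j$. We have $|q^i\lambda^j-1|\geq1-|q|$ for $i\neq0$, and $|\lambda^j-1|\geq c/j$ for $j\geq1$. So
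$$g=\sum_{(i,j)\neq(0,0)}\frac{\psi_{ij}}{q^i\lambda^j-1}\,x^iu^j$$
converges on the same domain, and multiplying the frame by $e^{-g}$ makes it flat. The ratio of two flat frames is a nowhere zero eigenfunction of $\gamma$.\qe

\bigskip
Let $(d,r)=(1,r)$ in type I, where $r\geq1$ is arbitrary, and let $(d,r)=(5,1)$ in type II. Let $T$ be the minimal resolution of the toric surface
$$\{(x,y,u)\in\C^3:x^dy=u^r\}.
\eqno(2.8)$$
If $r=1$, then $T=\C^2$. Otherwise the fibre over the origin is a chain of $r-1$ rational curves. Set $\Omega=\{|u|<1\}\subset T$. The map
$$\gamma(x,y,u)=(qx,q^{-d}\lambda^ry,\lambda u)
\eqno(2.9)$$
acts on $\Omega$, and $V=(\Omega\cap\{x\neq0\})/\gamma$. Define
$$V'=(\Omega\cap\{y\neq0\})/\gamma,\quad E'=V'\cap\{u=0\}.$$
Then $E'$ is an elliptic curve with a flat normal bundle, and $V'\setminus E'=V\setminus E$. The result of the surgery is
$$S'=(S\setminus E)\cup V'.
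\eqno(2.10)$$
This surface is Hausdorff, because $\min(|u|,1)$ extends continuously to it and each level set lies in one of the two open pieces. It is compact, because $V'\cap\{|u|\leq\frac12\}$ is compact. We define $N'$ and $N'^\circ$ by performing the same surgery on $N$ and $N^\circ$.

A flat frame of $G$ determines an extension $G'$ of $G|_{S\setminus E}$ to $S'$: we declare the frame to be a frame over $\Omega\cap\{y\neq0\}$. This operation respects tensor products. It sends $\Oa(C_j)$, with its canonical section as frame, to $\Oa(C_j)$. Choose a connection on $G$ for which the frame is parallel over $V$. Its curvature vanishes on $V$, and the same form is the curvature of a connection on $G'$. Hence
$$G'\cdot E'=0,\quad G_1'\cdot G_2'=G_1\cdot G_2.
\eqno(2.11)$$

\bigskip
\noindent{\bf c) A marking of the new surface}

\bigskip
{\bf Lemma 2.6} {\it The surface $S'$ is projective and rational, $E'\in|-K_{S'}|$, and $K_{S'}^2=0$.}

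\bp There is a meromorphic $2$-form on $S$ with divisor $-E$. On $V$ its ratio to $dx\wedge du/(xu)$ is holomorphic and invariant under $\gamma$, hence constant. So the same form has divisor $-E'$ on $S'$. Therefore all plurigenera of $S'$ vanish, and $K_{S'}^2=E'^2=0$. The Euler number is still $12$, so Noether's formula gives $\chi(\Oa_{S'})=1$. Thus $h^{0,1}=P_2=0$.\qe

\bigskip
By Lemmas 2.4 and 2.5, $L$ has a flat frame $w_0$ with $\gamma^*w_0=\mu_0w_0$.

\bigskip
{\bf Theorem 2.7} {\it There is an integer $k\geq1$ with the following property. Let $L'$ be the extension of $L$ determined by the flat frame $w=x^kw_0$. Then $(S',E')$ has a marking, of the same type as that of $S$, whose line bundle restricts to $L'^{-1}$ on $N'^\circ$.}

\bp Write $K=K_S$ and $K'=K_{S'}$. For any $k$, define classes $\beta_j\in K'^\perp$, $j\in J\cup\{\iota\}$, as follows. For $j\in J$ they are the curves $C_j$, with the order of each chain reversed. Thus $\beta_j=C_{11-j}$ in type I. In type II, $\beta_0=C_0$, $\beta_1=C_2$, $\beta_2=C_1$ and $\beta_j=C_{12-j}$ for $j\geq4$. Finally,
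$$\beta_\iota=-L'-\sum_{j\in J}C_j.
\eqno(2.12)$$
By (2.11), $L'^2=-2$, and $L'$ has degree one on one end of each chain and degree zero on its other members. So $\beta_\iota^2=-2$, and $\beta_\iota$ has degree one on the opposite end and degree zero on the other members. Hence the $\beta_j$ have the same Gram matrix as the corresponding $\alpha_j$.

It is enough to find an isometry
$$g:\Pic(S)\to\Pic(S'),\quad g(K)=K',\quad g(\alpha_j)=\beta_j\quad(j\in J\cup\{\iota\}).
\eqno(2.13)$$
For $S'\setminus E'=S\setminus E$, so the basis $g(H),g(e_i)$ is then a marking, and (2.12) gives the assertion on its line bundle.

Both surfaces contain a $(-1)$-curve, so $K$ and $K'$ are primitive. Suppose that $\Lambda\subset K^\perp$ is a unimodular sublattice of rank $8$. Its orthogonal complement is unimodular of rank $2$ and contains $K$. So the complement has a basis $K,\sigma$ with $\sigma\cdot K=-1$. Since $K$ is characteristic, $\sigma^2$ is odd, and after adding a multiple of $K$ we may assume $\sigma^2=-1$. The same holds on $S'$. Therefore every isometry from $\Lambda$ onto a sublattice of $K'^\perp$ extends to an isometry $g$ with $g(K)=K'$. We now choose $k$ and $\Lambda$.

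\medskip
{\it Type I.} The class $G=-H+e_4+e_6+e_8$ satisfies $G\cdot E=0$ and
$$2G=K+\alpha_0+\alpha_4+\alpha_6+\alpha_8.
\eqno(2.14)$$
The form $\theta=dx\wedge du/x=-dy\wedge du/y$ is a flat frame of $K$, and the extension which it determines is $K'$. By Lemma 2.5, the square of a flat frame of $G$ is $cx^kw_0\theta$ for some $k$. Multiplying that frame by a power of $x$, we may assume $k\geq1$. With this $k$ we have $2G'=K'+L'+C_4+C_6+C_8$. Hence $G''=K'-G'$ satisfies
$$2G''=K'+\beta_0+\beta_4+\beta_6+\beta_8.
\eqno(2.15)$$
By (2.14) and (2.15), the assignment $G\mapsto G''$, $\alpha_j\mapsto\beta_j$ is an isometry from $A=\langle G,\alpha_3,\ldots,\alpha_8\rangle$ onto $A'=\langle G'',\beta_3,\ldots,\beta_8\rangle$.

Modulo $K$, the lattice $A$ contains the root lattice $\langle\alpha_0,\alpha_3,\ldots,\alpha_8\rangle$ of type $A_7$ with index $2$. So $A$ has rank $7$ and discriminant $2$. It therefore embeds primitively in the negative definite unimodular lattice $K^\perp/\Z K$, and its orthogonal complement there is generated by a vector $\delta$ with $\delta^2=-2$. The lattice $K^\perp/\Z K$ is obtained from $A\oplus\Z\delta$ by adjoining the sum of the nonzero elements of the two discriminant groups. The same is true of $A'$. So $A\to A'$ extends to an isometry $K^\perp/\Z K\to K'^\perp/\Z K'$.

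Since $A$ is a direct summand of $K^\perp/\Z K$ as an abelian group, there is a complement $\Lambda$ of $\Z K$ in $K^\perp$ which contains $A$. Choose $\Lambda'\supset A'$ likewise. We get an isometry $\Lambda\to\Lambda'$ which extends $A\to A'$, and hence an isometry $g$. By (2.14) and (2.15), $g(\alpha_0)=\beta_0$.

\medskip
{\it Type II.} Take $k=1$. On $S$ we have
$$-K=3\alpha_0+2\alpha_1+4\alpha_2+6\alpha_3+5\alpha_4+4\alpha_5+3\alpha_6+2\alpha_7+\alpha_8.
\eqno(2.16)$$
Write the right side as $6L+R$, where $R$ is supported on the $C_j$. Let $f$ be a section of this bundle with divisor $E$. The function $f/(uw_0^6)$ is invariant under $\gamma$ by (2.6), so it is constant. We may thus assume that
$$f=uw_0^6=x^{-1}yw^6.
\eqno(2.17)$$
It follows that $6L'+R=-E'=K'$. Substituting (2.12), we find that (2.16) also holds with $K'$ and the $\beta_j$ in place of $K$ and the $\alpha_j$. Now $\Lambda=\langle\alpha_0,\ldots,\alpha_7\rangle$ is the root lattice of type $E_8$, which is unimodular. So $\alpha_j\mapsto\beta_j$, $j\leq7$, extends to an isometry $g$, and $g(\alpha_8)=\beta_8$ by (2.16).\qe

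\section{The proofs of Theorems 1.1 and 1.2}

We now join the threefolds attached to $S$ and $S'$ by a piece which performs the surgery.

\bigskip
Let $k$ and $w$ be as in Theorem 2.7. Set $\mu=\mu_0q^k$, so that $\gamma^*w=\mu w$ and $|\mu|<1$. Let $\gamma$ act on $\Omega\times\C^*$ by (2.9) on the first factor and by $w\mapsto\mu w$ on the second. This action is free and properly discontinuous, so
$$W=(\Omega\times\C^*)/\gamma
\eqno(3.1)$$
is a complex threefold. The group $\C^*$ acts on $W$ by multiplication on $w$, without fixed points. Each torus fixed point of $T$ gives an orbit isomorphic to the elliptic curve $\C^*/\mu^\Z$.

Let $Y$, $Z$, $P$ be given by Lemma 2.3 for $S$. The frame $w$ identifies $P|_V$ with $W\cap\{x\neq0\}$. Let $M$ be the union of $P|_{N\setminus E}$ and $W$, glued over $V\setminus E$. It is Hausdorff for the same reason as $S'$. It contains $P$, and it also contains
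$$P'=P|_{N\setminus E}\cup(W\cap\{y\neq0\}),$$
which is a Seifert bundle of $L'$ over $N'$.

Let $Y'\supset Z'$ be given by Lemma 2.3 for the marking of $S'$ in Theorem 2.7, and let $t\in\C^*$ act on $Y'$ through $t^{-1}$. Then $Y'\setminus Z'$ is a Seifert bundle of $L'$ too, and we identify it with $P'$. Set
$$X=Y\cup_PM\cup_{P'}Y'.
\eqno(3.2)$$
Thus $X$ is the disjoint union of $Z$, $M$ and $Z'$, and $\C^*$ acts on it holomorphically.

\bigskip
{\bf Lemma 3.1} {\it $X$ is a compact connected complex manifold.}

\bp Only the Hausdorff property and compactness need proof. Since $|\mu_0|=1$, we can choose a norm $h_-$ on $P$ which equals $|w_0|$ over $V$. Let $\rho=|u|^{rk/d}$ on $V$ and $\rho=1$ outside $V$, and put $h_+=\rho h_-$ on $P|_{N\setminus E}$. On $W\cap\{u\neq0\}$ we have, by (2.8),
$$h_-=|w|\,|x|^{-k},\quad h_+=|w|\,|y|^{k/d}.
\eqno(3.3)$$
These formulas extend $h_-$ and $h_+$ to continuous maps from $M$ to $(0,\infty]$ and to $[0,\infty)$ respectively. We have $h_+\leq h_-$, and $h_+$ is a norm on $P'$. Put $h_\pm=0$ on $Z$ and $h_\pm=\infty$ on $Z'$. By Lemma 2.3 (ii), applied to $h_-$ and to $1/h_+$, both maps $h_\pm:X\to[0,\infty]$ are continuous. Moreover,
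$$Y=\{h_-<\infty\},\quad M=\{h_->0,\ h_+<\infty\},\quad Y'=\{h_+>0\}.
\eqno(3.4)$$
Two points which are not separated by $(h_-,h_+)$ therefore lie together in one of these Hausdorff open sets. So $X$ is Hausdorff.

The sets $\{h_-\leq1\}$ and $\{h_+\geq1\}$ are compact by Lemma 2.3 (ii). It remains to consider $\{h_+\leq1\leq h_-\}\subset M$. Its part outside $W\cap\{|u|<\frac12\}$ is given by $1\leq h_-\leq1/\rho$ over a compact subset of $N\setminus E$, so it is compact. A point of its part in $W\cap\{|u|\leq\frac12\}$ has a representative with $|\mu|\leq|w|\leq1$. For this representative (3.3) gives
$$|x|\leq1,\quad|y|^{k/d}\leq|\mu|^{-1}.$$
Since $(x,y,u):T\to\C^3$ is proper, this part is compact as well.\qe

\bigskip
{\bf Lemma 3.2} {\it In type I every meromorphic function on $X$ is constant. In type II the field of meromorphic functions has transcendence degree one.}

\bp Let $\varphi$ be meromorphic on $X$, and pull it back to $\Omega\times\C^*$. Take $p\in\Omega$ outside a set of measure zero. The orbit $\{p\}\times\C^*$ then lies in the open set $\C^3$ of $Y$ and also in that of $Y'$, so it extends to a holomorphic map $\PP^1\to X$. Hence $\varphi(p,w)$ is a rational function of $w$.

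For some $n$ its degree is at most $n$ for all $p$ in a set which is not of measure zero. The Wronskian with respect to $w$ of
$$1,\ w,\ \ldots,\ w^n,\ \varphi,\ w\varphi,\ \ldots,\ w^n\varphi$$
vanishes over this set, and so vanishes identically. These functions are therefore linearly dependent over the field ${\cal M}(\Omega)$ of meromorphic functions on $\Omega$. Thus $\varphi=B_1/B_2$, where $B_1,B_2\in{\cal M}(\Omega)[w]$ are coprime and $B_2$ is monic, say of degree $l$. This expression is unique and $\gamma^*\varphi=\varphi$. So each term $c(p)w^j$ of $w^{-l}B_1$ and of $w^{-l}B_2$ is invariant under $\gamma$.

Let $x_1,x_2$ be toric coordinates at a torus fixed point of $T$. The Laurent monomials in $x_1,x_2$ are the Laurent monomials in $x,u$, so they have distinct eigenvalues under $\gamma$. Expanding the eigenfunction $c$ in the field $\C((x_1))((x_2))$, we see that it is a constant multiple of one monomial. Hence $\varphi$ is a rational function of the monomials
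$$x^iu^jw_0^n\quad\mbox{with}\quad q^i\lambda^j\mu_0^n=1.
\eqno(3.5)$$
By (2.6), the only such monomial in type I is $1$. In type II they are the powers of $f=uw_0^6$.

Finally, in type II the section $f$ is a holomorphic function of weight six on $P|_{N^\circ}$, and it is meromorphic on $W$ by (2.17). So it is meromorphic outside a curve in $X$, and it extends to $X$ by Levi's theorem.\qe

\bigskip
{\bf Lemma 3.3} {\it $X$ is simply connected, and $b_2(X)=m+r-1$.}

\bp Set $X^\circ=X\setminus Z'=Y\cup W$. In the chain $\C^3\subset Y\subset X^\circ\subset X$, each term is the complement of a proper analytic subset of the next. So $X$ is simply connected. Since $Z'$ is a curve, $b_2(X)=b_2(X^\circ)$.

We use rational coefficients. The intersection $Y\cap W=P|_V$ is homotopy equivalent to a real $3$-torus, whose fundamental group is generated by an $x$-loop, a $w$-loop and $\gamma$. The Mayer--Vietoris sequence contains
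$$H^1(Y)\oplus H^1(W)\to\Q^3\to H^2(X^\circ)\to H^2(Y)\oplus H^2(W)\to H^2(P|_V).
\eqno(3.6)$$
By Lemma 2.3 (iii), $H^1(Y)=0$ and the classes of the $D_i$ form a basis of $H^2(Y)$. By (2.4), each of them restricts on $P|_V$ to the pull-back of the generator of $H^2(E)$. This class is nonzero on the torus spanned by the $x$-loop and $\gamma$.

By weighted scaling, $\Omega$ is homotopy equivalent to the fibre of $T$ over the origin. So $\Omega$ is simply connected, $b_2(\Omega)=r-1$, and $\gamma$ acts trivially on its cohomology. As $W$ is a bundle over $\C^*/\mu^\Z$ with fibre $\Omega$, we get $b_1(W)=2$ and $b_2(W)=r$. The cohomology of the base injects into that of $P|_V$. In particular the first map in (3.6) has rank two.

The circle action $(x,y,u)\mapsto(\tau x,\tau^{-d}y,u)$, $|\tau|=1$, on $W$ has the $x$-loops among its orbits. It fixes pointwise an elliptic orbit, and this orbit carries $\pi_1(W)$. So every torus swept out from a loop by this circle action is null-homologous in $W$. It follows that the image of $H^2(W)$ in $H^2(P|_V)$ is a line, and that this line differs from the image of $H^2(Y)$. The last map in (3.6) thus has rank two, and $b_2(X^\circ)=1+(m+r)-2$.\qe

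\bigskip
\noindent{\bf Proof of Theorems 1.1 and 1.2.} The action has no fixed point in $M$. By Lemma 2.3 (iii) it has $m+1$ fixed points in $Y$, with weights $(a_1,a_2,a_3)$ and $(-1,1,b_i)$, and $m+1$ fixed points in $Y'$, with the opposite weights. By (2.3), these are the weights (1.3) in type I, and the weights (1.2) with $b=6$ in type II. The Euler number of $X$ is the number $2m+2$ of fixed points, so Lemma 3.3 gives
$$b_3(X)=2+2b_2(X)-(2m+2)=2r-2.
\eqno(3.7)$$
In type I we have $m=3$, which yields (1.4). In type II we have $m=r=1$, so $b_2(X)=1$ and $b_3(X)=0$. The remaining assertions are contained in Lemmas 3.1--3.3.\qe

\bigskip
\bigskip
\centerline{\bf References}

\bigskip
\noindent[Ah] K. Ahara, 6-dimensional almost complex $S^1$-manifolds with $\chi(M)=4$, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 38(1991), 47-72.

\noindent[Ar] V. I. Arnol'd, Bifurcations of invariant manifolds of differential equations and normal forms in neighborhoods of elliptic curves, {\it Funct. Anal. Appl.} 10(1976), 249-259.

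\noindent[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\it Compact Complex Surfaces}, 2nd ed., Springer, Berlin, 2004.

\noindent[BB] A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, {\it Ann. of Math.} 98(1973), 480-497.

\noindent[Bot] R. Bott, Vector fields and characteristic numbers, {\it Michigan Math. J.} 14(1967), 231-244.

\noindent[CL] J. B. Carrell and D. I. Lieberman, Holomorphic vector fields and Kaehler manifolds, {\it Invent. Math.} 21(1973), 303-309.

\noindent[CS] J. B. Carrell and A. J. Sommese, $\C^*$-actions, {\it Math. Scand.} 43(1978), 49-59.

\noindent[F] A. Fujiki, Fixed points of the actions on compact K\"ahler manifolds, {\it Publ. RIMS Kyoto Univ.} 15(1979), 797-826.

\noindent[H] N. Honda, Non-Moishezon twistor spaces of $4\C\PP^2$ with non-trivial automorphism group, {\it Trans. Amer. Math. Soc.} 358(2006), 1897-1920.

\noindent[J] D. Jang, Circle actions on almost complex manifolds with 4 fixed points, {\it Math. Z.} 294(2020), 287-319.

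\noindent[Kod] K. Kodaira, On the structure of compact complex analytic surfaces I, {\it Amer. J. Math.} 86(1964), 751-798.

\noindent[KU] T. Koike and T. Uehara, A gluing construction of K3 surfaces, arXiv:1903.01444.

\noindent[Kos] C. Kosniowski, Applications of the holomorphic Lefschetz formula, {\it Bull. London Math. Soc.} 2(1970), 43-48.

\noindent[M] D. McDuff, Some 6-dimensional Hamiltonian $S^1$-manifolds, {\it J. Topol.} 2(2009), 589-623.

\noindent[S] A. J. Sommese, Extension theorems for reductive group actions on compact Kaehler manifolds, {\it Math. Ann.} 218(1975), 107-116.

\noindent[T] S. Tolman, On a symplectic generalization of Petrie's conjecture, {\it Trans. Amer. Math. Soc.} 362(2010), 3963-3996.

\noindent[W] J. W\l odarczyk, Birational cobordisms and factorization of birational maps, {\it J. Algebraic Geom.} 9(2000), 425-449.

\end{document}
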